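\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,textwidth=5.9in,top=1.1in,bottom=1.1in,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The long wave limit via the Miura map]{The long wave limit of the good Boussinesq equation via the Miura map}
\author{Claude}
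\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrop-Griffiths recently showed that long wave solutions of the good Boussinesq equation on the line split into two Korteweg--de Vries waves in $H^s$ for every $s\geq-\frac12$. We give a short proof of this theorem, including the global existence of the solutions. A Miura map conjugates the equation to a quadratic derivative Schr\"odinger equation with the same long wave limit. For that equation, uniform bounds come from one bilinear estimate in a standard Bourgain space, global existence from conservation of the $L^2$ norm, and convergence from the Riemann--Lebesgue lemma.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns real-valued solutions on $\R_t\times\R_x$ of the good Boussinesq equation,
\begin{equation}\label{gB}\tag{gB}
u_{tt}-\tfrac43u_{xx}+\tfrac13u_{xxxx}+\tfrac43(u^2)_{xx}=0.
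\end{equation}
Long waves of small amplitude are described by writing $u(t,x)=\epsilon^2u^\epsilon(\epsilon^3t,\epsilon x)$, so that
\begin{equation}\label{gBe}\tag{gB$^\epsilon$}
\epsilon^2u^\epsilon_{tt}-\tfrac4{3\epsilon^2}u^\epsilon_{xx}+\tfrac13u^\epsilon_{xxxx}+\tfrac43\bigl((u^\epsilon)^2\bigr)_{xx}=0.
\end{equation}
As $\epsilon\to0$, one expects $u^\epsilon$ to separate into a right-moving and a left-moving wave, governed by the Korteweg--de Vries equations
\begin{equation}\label{KdVe}\tag{KdV$^{\epsilon,\pm}$}
w^{\epsilon,\pm}_t\pm\tfrac2{\sqrt3\epsilon^2}w^{\epsilon,\pm}_x=\pm\tfrac1{4\sqrt3}\bigl(w^{\epsilon,\pm}_{xxx}+8w^{\epsilon,\pm}w^{\epsilon,\pm}_x\bigr).
\end{equation}

Schneider \cite{Schneider} justified this picture for smooth solutions of a closely related model. For \eqref{gB} itself, Hong--Yang \cite{HY} and Hong--Jang \cite{HJ} reached data in $H^s$ with $s>0$, with convergence in $L^2$. Harrop-Griffiths \cite{HG} then removed the loss of derivatives and lowered the regularity to $s=-\frac12$, below which \eqref{gB} is ill-posed \cite{Kishimoto}. Our purpose is to give a short proof of his theorem.

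\begin{thrm}[The long wave limit, {\cite[Theorem 1.1]{HG}}]\label{t:main}
Fix $s\geq-\frac12$.
\begin{enumerate}[(i)]
\item Let $(u_0,u_1)\in H^s\times\p_xH^{s-1}$. For all sufficiently small $\epsilon>0$, these data launch a global solution $(u^\epsilon,u^\epsilon_t)\in C(\R;H^s\times\p_xH^{s-1})$ of \eqref{gBe}. The solutions $w^{\epsilon,\pm}\in C(\R;H^s)$ of \eqref{KdVe} with data $\frac12u_0$ satisfy
\begin{equation}\label{limit}
\lim_{\epsilon\to0}\sup_{|t|\leq T}\|u^\epsilon(t)-w^{\epsilon,+}(t)-w^{\epsilon,-}(t)\|_{H^s}=0\quad\text{for every }T>0.
\end{equation}
\item Let $w^{\epsilon,\pm}\in C(\R;H^s)$ solve \eqref{KdVe} with fixed data $w_0^\pm\in H^s$. Then \eqref{limit} holds for a family of solutions $(u^\epsilon,u^\epsilon_t)\in C(\R;H^s\times\p_xH^{s-1})$ of \eqref{gBe}, defined for all sufficiently small $\epsilon>0$.
\end{enumerate}
\end{thrm}

As in \cite{HG}, rough solutions are limits of smooth ones. Precisely, we call an equation \emph{globally well-posed} on an open subset of $H^s$ if every $H^\infty$ datum in that set launches a unique solution in $C(\R;H^\infty)$ and, for each $T>0$, the solution map extends continuously from the set into $C([-T,T];H^s)$.

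The only result on nonlinear equations that we quote is the one that gives meaning to $w^{\epsilon,\pm}$: the KdV equation on the line is globally well-posed on $H^s$ for every $s>-\frac34$, and its $H^\infty$ solutions are unique on any time interval \cite{BS,KPV91,KPV96,CKSTT}.

The proof in \cite{HG} has three parts. The first is a local theory, uniform in $\epsilon$, in spaces of Bejenaru--Tao type \cite{BT,Kishimoto}; ordinary Bourgain spaces fail for \eqref{gB} when $s<-\frac14$ \cite{Farah}. The second obtains global existence from the perturbation determinant of a third order Lax operator. (The independent proof of global existence by Chen and Shan \cite{CS} also rests on this determinant.) The third proves convergence for smooth data using a corrector, a tightness argument, and a modified energy. We will need none of these tools.

Let us first normalize the constants. Put $h=\frac\epsilon2$, $J=(1-h^2\p_x^2)^{1/2}$, and
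\[
q(t,x)=-4u^\epsilon(2\sqrt3\,t,x),\qquad r=h^2\p_x^{-1}q_t,\qquad W^\pm(t,x)=-4w^{\epsilon,\pm}(2\sqrt3\,t,x).
\]
Then \eqref{gBe} takes the form
\begin{equation}\label{qr}
q_t=h^{-2}r_x,\qquad r_t=h^{-2}J^2q_x+(q^2)_x.
\end{equation}
Following \cite{HY,HG}, we diagonalize by setting $v^\pm=\frac12(q\mp J^{-1}r)$. The equations to be compared are now
\begin{align}
v^\pm_t\pm h^{-2}Jv^\pm_x&=\mp\tfrac12J^{-1}\p_x\bigl[(v^++v^-)^2\bigr],\label{B}\tag{B$^h$}\\
W^\pm_t\pm h^{-2}W^\pm_x&=\pm\tfrac12\bigl(W^\pm_{xx}-(W^\pm)^2\bigr)_x.\label{K}\tag{K$^h$}
\end{align}
We write $v=(v^+,v^-)$, and similarly for other pairs, and abbreviate $H^s\times H^s$ to $H^s$. Theorem~\ref{t:main} is a consequence of the next two results. The case $h=1$ of the first is \cite[Theorem 1.2]{HG}.

\begin{thrm}[Global well-posedness]\label{t:GWP}
There is an absolute constant $\delta>0$ such that, for $0<h\leq1$ and $s\geq-\frac12$, the system \eqref{B} is globally well-posed on $\{v_0\in H^s:h^{1/2}\|v_0\|_{H^{-1/2}}<\delta\}$.
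\end{thrm}

\begin{thrm}[Convergence]\label{t:conv}
Let $s\geq-\frac12$ and suppose that $v_0^h\to W_0$ in $H^s$ as $h\to0$. If $v^h$ solves \eqref{B} with data $v_0^h$ and $W^h$ solves \eqref{K} with data $W_0$, then $v^h-W^h\to0$ in $C([-T,T];H^s)$ for every $T>0$.
\end{thrm}

Both are proved by working with the modified Boussinesq system
\begin{equation}\label{mB}\tag{mB$^h$}
a_t=h^{-2}(1+h\p_x)b_x+(ab)_x,\qquad b_t=h^{-2}(1-h\p_x)a_x+\tfrac12(a^2-b^2)_x.
\end{equation}
Its solutions are carried to solutions of \eqref{qr} by the Miura map
\begin{equation}\label{Miura}
\begin{aligned}
q&=(1+2h\p_x)a+\tfrac{h^2}2(a^2+b^2),\\
r&=(1+2h\p_x)(1+h\p_x)b+h^2(2ab+3hab_x+ha_xb)+h^4b\bigl(a^2-\tfrac13b^2\bigr).
\end{aligned}
\end{equation}
In terms of $\psi=a+ib$, the modified system reads
\begin{equation}\label{NLS}
i\psi_t=h^{-1}\psi_{xx}-h^{-2}\bar\psi_x-\bar\psi\bar\psi_x.
\end{equation}

This change of variables helps in two ways. First, the nonlinearity in \eqref{NLS} involves only $\bar\psi$. The high $\times$ high $\to$ low interaction that forces the use of modified spaces for \eqref{gB} is therefore strongly damped, and a standard Bourgain space suffices. Second, \eqref{NLS} conserves the $L^2$ norm. Since $v\in H^{-1/2}$ corresponds to $\psi\in H^{1/2}$, this single conservation law gives global existence. The change of variables is also harmless in the limit: the nonlinear part of \eqref{Miura} has size $O(h^{1/2})$ on bounded sets, even when $s=-\frac12$.

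We do not recover the bounds and equicontinuity for all time in \cite[Theorems 1.6 and 1.7]{HG}, which are not part of Theorem~\ref{t:main}.

Several ingredients are due to others. The modified Boussinesq system and its Miura map go back to Fordy and Gibbons \cite{FG}; see also \cite{CL,WZ}. Placing such a map on a constant background, which accounts for the term $h^{-2}\bar\psi_x$, is Gardner's device \cite{Miura}. Without that term, \eqref{NLS} was shown to be globally well-posed in $L^2$ by Gr\"unrock \cite{Gr}. Miura maps were used to transfer well-posedness to KdV in \cite{CCT,CKSTT}. Our bilinear estimate uses the methods of \cite{Bourgain,KPV96}, with $\ell^1$ summation in modulation as in \cite{Tataru}. Removing fast oscillations by conjugating with the linear flow is classical; see \cite{Schochet}. Finally, we take from \cite{HG} the plan of combining a uniform Lipschitz bound with convergence for a dense class of data, and of using the KdV solution to restart the argument. What appears to be new is that \eqref{mB} admits a simple local theory that is uniform in $h$, and that this one estimate yields all of Theorem~\ref{t:main}.

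Section~\ref{s:LWP} develops this local theory. Section~\ref{s:GWP} treats the Miura map and proves Theorem~\ref{t:GWP}. Theorems~\ref{t:conv} and~\ref{t:main} are proved in Section~\ref{s:limit}.

\section{Local well-posedness}\label{s:LWP}

We write $\hat f$ and $\widetilde f$ for the unitary Fourier transforms in space and in spacetime, and $\la\xi\ra=(1+\xi^2)^{1/2}$. Throughout, $0<h\leq1$. Implicit constants are absolute; in particular, they do not depend on $h$, on $s$, or on the weights introduced below. Set
\[
\phi(\xi)=h^{-2}\xi\la h\xi\ra\qquad\text{and}\qquad M(\xi)=\frac{\la\xi\ra}{\la h\xi\ra}.
\]
The function $\phi$ is odd and increasing, while $M$ is even and nondecreasing in $|\xi|$, with $1\leq M\leq\min\{\la\xi\ra,h^{-1}\}$. For $\xi\geq0$ we have $M(2\xi)\leq2M(\xi)$, $\phi(2\xi)\leq4\phi(\xi)$, and
\begin{equation}\label{phi''}
\phi''(\xi)=\frac{\xi(3+2h^2\xi^2)}{\la h\xi\ra^3}\geq\frac{2\xi}{\la h\xi\ra}.
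\end{equation}

The operator $U=J^{-1}(1+h\p_x)$ is unitary, with inverse $J^{-1}(1-h\p_x)$. In the variables $z^\sigma=\frac12(a-\sigma Ub)$, $\sigma\in\{\pm\}$, the system \eqref{mB} becomes
\begin{equation}\label{z}
z^\sigma_t+\sigma h^{-2}Jz^\sigma_x=\tfrac12\p_x\bigl[ab-\tfrac\sigma2U(a^2-b^2)\bigr]=:\cN^\sigma(z,z),
\end{equation}
where $a=z^++z^-$ and $b=U^{-1}(z^--z^+)$. The linear propagator $S(t)$ multiplies $\hat z^\sigma$ by $e^{-i\sigma t\phi(\xi)}$. The symmetric bilinear form $\cN$ is given by
\begin{equation}\label{N}
\widehat{\cN^{\sigma_3}(z,z')}(\xi)=\frac{i\xi}{\sqrt{2\pi}}\sum_{\sigma_1,\sigma_2}\int_\R c\,\widehat{z^{\sigma_1}}(\xi_1)\,\widehat{z'^{\sigma_2}}(\xi_2)\,d\xi_1,
\end{equation}
where $\xi_2=\xi-\xi_1$, $\xi_3=-\xi$, and
\begin{equation}\label{c}
c=\tfrac14\bigl[\beta_1+\beta_2+\beta_3(1-\beta_1\beta_2)\bigr],\qquad\beta_j=\sigma_j\frac{ih\xi_j-1}{\la h\xi_j\ra}.
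\end{equation}
Indeed, $\beta_1$ and $\beta_2$ are the symbols of $-\sigma_jU^{-1}$ at the input frequencies, and $\beta_3$ is the symbol of $-\sigma_3U$ at the output frequency. Note that $|c|\leq1$ and that $c$ is symmetric in all three indices.

By a \emph{weight} we mean a finite product $\rho(\xi)$ of functions $(1+\eta|\xi|)^\alpha$ with $\eta>0$ and $\alpha\geq0$. Every weight satisfies $\rho\geq1$ and $\rho(\xi_1+\xi_2)\leq\rho(\xi_1)\rho(\xi_2)$. Let $\cH_\rho$ be the space of real-valued pairs with norm
\[
\|f\|_\rho=\|\rho M^{-1/2}\hat f\|_{L^2}.
\]
For fixed $h$ we have $\cH_\rho\subseteq L^2$, and $\cN$ maps $L^2\times L^2$ continuously into $H^{-2}$. So \eqref{z} makes sense in $\cH_\rho$.

\begin{thrm}\label{t:LWP}
There is an absolute constant $\delta_0>0$ with the following property. If $\rho$ is a weight and $\|f\|_\rho<\delta_0$, then the Picard iterates
\[
z_0=0,\qquad z_{k+1}(t)=S(t)f+\int_0^tS(t-t')\cN(z_k,z_k)(t')\,dt'
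\]
converge in $C([-1,1];\cH_\rho)$ to a solution $\Psi f$ of \eqref{z}. If also $\|f'\|_\rho<\delta_0$, then
\[
\sup_{|t|\leq1}\|\Psi f-z_k\|_\rho\lesssim2^{-k}\qquad\text{and}\qquad\sup_{|t|\leq1}\|\Psi f-\Psi f'\|_\rho\lesssim\|f-f'\|_\rho.
\]
\end{thrm}

For $L\in\{1,2,4,\dots\}$, let $D_L^\sigma=\{(\tau,\xi):L\leq\la\tau+\sigma\phi(\xi)\ra<2L\}$. This set is symmetric about the origin. We will iterate in the space $X$, and measure the nonlinearity in $Y$, where
\[
\|z\|_X=\sum_{\sigma,L}L^{\frac12}\|\rho M^{-\frac12}\widetilde{z^\sigma}\|_{L^2(D_L^\sigma)},\qquad
\|F\|_Y=\sum_{\sigma,L}L^{-\frac12}\|\rho M^{-\frac12}\widetilde{F^\sigma}\|_{L^2(D_L^\sigma)}.
\]
Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$. The following linear estimates are standard.

\begin{lem}\label{l:linear}
We have $X\subseteq C(\R;\cH_\rho)$, with $\sup_t\|z(t)\|_\rho\lesssim\|z\|_X$. Moreover,
\[
\|\chi(t)S(t)f\|_X\lesssim\|f\|_\rho\qquad\text{and}\qquad\Bigl\|\chi(t)\int_0^tS(t-t')F(t')\,dt'\Bigr\|_X\lesssim\|F\|_Y.
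\]
\end{lem}

\begin{proof}
Conjugating by $S(t)$, we may replace $\phi$ by $0$ and $S(t)$ by the identity. The embedding then follows from Cauchy--Schwarz in $\tau$, and the next estimate from the rapid decay of $\hat\chi$. Translation by $\tau_0$ in $\tau$ has norm $O(\la\tau_0\ra)$ on $X$, so multiplication by $\chi$ is bounded on $X$.

For the last estimate we may assume that $\widetilde F$ is supported where $L\leq\la\tau\ra<2L$. If $L\geq2$, then $\int_0^tF=G(t)-G(0)$ with $\widetilde G=\widetilde F/(i\tau)$. As $\|G\|_X\lesssim\|F\|_Y$, the preceding bounds apply. If $L=1$, the $X$ norm of $\chi\int_0^tF$ is controlled by its $H^1_t\cH_\rho$ norm, and hence by $\|F\|_{L^2_t\cH_\rho}\lesssim\|F\|_Y$.
\end{proof}

Next we compare the symbol of the nonlinearity with the resonance function. For $\xi_1+\xi_2+\xi_3=0$ and signs $\sigma_j$, write $n=\max_j|\xi_j|$, $M_j=M(\xi_j)$, and
\[
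\Omega=\sum_{j=1}^3\sigma_j\phi(\xi_j),\qquad m=|\xi_3|\,|c|\,\Bigl(\frac{M_1M_2}{M_3}\Bigr)^{\frac12}.
\]

\begin{lem}\label{l:symbol}
At least one of the following holds:
\begin{enumerate}[(a)]
\item $\min\{|\xi_1|,|\xi_2|\}\leq1$ and $m\lesssim M(n)$;
\item $m^2\lesssim\min\{|\Omega|,M(n)^3\}$;
\item $m^2\lesssim\min\{|\Omega|,\la n\ra^3\}$ and $|\Omega|\simeq\phi(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $|\xi_3|/M_3\leq\la hn\ra$, we have
\begin{equation}\label{m}
m^2\leq|c|^2\la hn\ra|\xi_3|M_1M_2.
\end{equation}
We may assume $n>0$. Label the indices so that $n=|\xi_j|\geq|\xi_k|\geq|\xi_l|$; then $n=|\xi_k|+|\xi_l|$ and $|\xi_k|\geq\frac n2$.

Suppose that $\sigma_j\xi_j$ and $\sigma_k\xi_k$ have the same sign. Then $\phi(n)\leq|\Omega|\leq3\phi(n)$. Using $M_1M_2\leq h^{-2}$ in \eqref{m} gives $m^2\leq\phi(n)$, and using $M_1M_2\leq M(n)^2$ gives $m^2\leq\la n\ra^3$. This is (c).

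Suppose instead that they have opposite signs. Since $|\beta_j-i\sgn(\sigma_j\xi_j)|\leq2\la h\xi_j\ra^{-1}$, and likewise for $k$, both $\beta_j+\beta_k$ and $1-\beta_j\beta_k$ are $O(\la hn\ra^{-1})$. By the symmetry of \eqref{c}, so is $c$. Thus
\[
m^2\lesssim\frac{|\xi_3|M_1M_2}{\la hn\ra}\leq M(n)M_1M_2\leq M(n)^3.
\]
If $\min\{|\xi_1|,|\xi_2|\}\leq1$, then $M_1M_2\lesssim M(n)$ and (a) holds. Otherwise $M_1M_2\lesssim|\xi_1\xi_2|$. In that case (b) holds because, as in \cite[Lemma 2.3]{HG}, \eqref{phi''} gives
\[
|\Omega|\geq\phi(n)-\phi(|\xi_k|)-\phi(|\xi_l|)=\int_0^{|\xi_k|}\!\!\int_0^{|\xi_l|}\phi''(x+y)\,dy\,dx\geq\frac{|\xi_1\xi_2\xi_3|}{\la hn\ra}.\qedhere
\]
\end{proof}

We also need an $L^4$ Strichartz estimate and its bilinear refinement for separated frequencies. Let
\[
\cE=\bigl\{(\xi_1,\xi_2):2|\xi_1|\leq|\xi_2|\text{ or }2|\xi_2|\leq|\xi_1|\bigr\},
\]
and let $f_1*_\cE f_2$ denote spacetime convolution with the spatial frequencies of the two factors restricted to $\cE$.

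\begin{lem}\label{l:conv}
If $f_j\geq0$ is supported in $D_{L_j}^{\sigma_j}$ for $j=1,2$, then
\begin{align}
\|(M^{\frac18}f_1)*(M^{\frac18}f_2)\|_{L^2}&\lesssim(L_1L_2)^{\frac38}\|f_1\|_{L^2}\|f_2\|_{L^2},\label{L4}\\
\|\la\xi\ra^{\frac12}M^{\frac12}\,(f_1*_\cE f_2)\|_{L^2}&\lesssim(L_1L_2)^{\frac12}\|f_1\|_{L^2}\|f_2\|_{L^2}.\label{sep}
\end{align}
\end{lem}

\begin{proof}
Fix $(\tau,\xi)$ and put $\Theta(\xi_1)=\sigma_1\phi(\xi_1)+\sigma_2\phi(\xi_2)$ with $\xi_2=\xi-\xi_1$. If $\xi_1$ is restricted to a set $E$, then by Cauchy--Schwarz the square of the convolution of $f_1$ and $f_2$ at $(\tau,\xi)$ is at most $\mu\cdot(f_1^2*f_2^2)(\tau,\xi)$, where
\[
\mu\lesssim\min\{L_1,L_2\}\,\bigl|\bigl\{\xi_1\in E:|\tau+\Theta(\xi_1)|\leq4\max\{L_1,L_2\}\bigr\}\bigr|.
\]
As $\iint f_1^2*f_2^2=\|f_1\|_{L^2}^2\|f_2\|_{L^2}^2$, it remains to bound $\mu$.

For \eqref{sep}, symmetry allows us to take $E=\{\xi_1:2|\xi_1|\leq|\xi_2|\}$. This is an interval of length $\frac43|\xi|$ on which $|\xi_2|\simeq|\xi|$. If $|\xi|\leq1$, then $\mu\lesssim L_1L_2$. If $|\xi|>1$, then \eqref{phi''} gives
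\[
|\Theta'|\geq\phi'(|\xi_2|)-\phi'(\tfrac12|\xi_2|)\gtrsim\la\xi\ra M(\xi)\quad\text{on }E.
\]
In both cases $\mu\lesssim L_1L_2/(\la\xi\ra M(\xi))$, which proves \eqref{sep}.

For \eqref{L4}, we may assume that each $f_j$ is supported in one of the regions $|\xi|\leq1$, $\xi\geq1$, $\xi\leq-1$. By Plancherel and H\"older, $\|g_1*g_2\|_{L^2}^2\leq\|g_1*g_1\|_{L^2}\|g_2*g_2\|_{L^2}$. So we may also assume that $f_1=f_2$, $\sigma_1=\sigma_2$, and $L_1=L_2=L$. In the first region $\mu\lesssim L$ and $M\simeq1$, which suffices. In the second, $E=[1,\xi-1]$, and on this interval
\[
|\Theta''|=\phi''(\xi_1)+\phi''(\xi_2)\gtrsim M(\xi)\qquad\text{and}\qquad M_1M_2\leq M(\xi)^2.
\]
Hence $\mu\lesssim L^{3/2}M(\xi)^{-1/2}$, and \eqref{L4} follows. The third region is the reflection of the second.
\end{proof}

\begin{prop}\label{p:bilinear}
For every weight $\rho$ we have $\|\cN(z,z')\|_Y\lesssim\|z\|_X\|z'\|_X$.
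\end{prop}

\begin{proof}
We use \eqref{N}, the inequality $\rho(\xi_1+\xi_2)\leq\rho(\xi_1)\rho(\xi_2)$, the triangle inequality, and duality. These reduce the claim to
\begin{equation}\label{goal}
\sum_{L_3}L_3^{-\frac12}\int m\,f_1(\tau_1,\xi_1)\,f_2(\tau_2,\xi_2)\,f_{3,L_3}(\tau_3,\xi_3)\lesssim(L_1L_2)^{\frac12}.
\end{equation}
Here the integral is over $\sum\tau_j=\sum\xi_j=0$, and $f_1$, $f_2$, $f_{3,L_3}$ are nonnegative unit vectors in $L^2$ supported in $D_{L_1}^{\sigma_1}$, $D_{L_2}^{\sigma_2}$, $D_{L_3}^{\sigma_3}$. By symmetry we take $L_1\leq L_2$.

We claim that on the support of the integrand
\begin{equation}\label{pointwise}
m\lesssim L_2^{\frac12}+L_3^{\frac{11}{24}}(M_1M_2)^{\frac18}+L_3^{\frac{11}{24}}\bigl(\la\xi_3\ra M_3\bigr)^{\frac12}\one_\cE+L_3^{\frac12}\one_{\{|\phi(\xi_1)|\simeq|\phi(\xi_2)|\simeq L_3\}}.
\end{equation}
Observe that $|\xi_3|\simeq n$ on $\cE$, while $|\xi_1|\simeq|\xi_2|\simeq n$ off $\cE$. In case (a) of Lemma~\ref{l:symbol}, we therefore have $m\lesssim M_3\leq(\la\xi_3\ra M_3)^{1/2}$ on $\cE$ and $m\lesssim1$ off $\cE$.

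In cases (b) and (c), $m\lesssim L_2^{1/2}$ unless $|\Omega|>8L_2$. When $|\Omega|>8L_2$, the identity $\Omega=\sum_j(\tau_j+\sigma_j\phi(\xi_j))$ forces $L_3\simeq|\Omega|$. In case (b), a geometric mean of the two bounds then gives
\[
m\lesssim L_3^{\frac{11}{24}}M(n)^{\frac18}\lesssim L_3^{\frac{11}{24}}(M_1M_2)^{\frac18}.
\]
In case (c), the same mean gives $m\lesssim L_3^{11/24}\la\xi_3\ra^{1/8}$ on $\cE$. Off $\cE$ we have $m\lesssim L_3^{1/2}$ and $|\phi(\xi_1)|\simeq|\phi(\xi_2)|\simeq\phi(n)\simeq L_3$. This proves \eqref{pointwise}.

It remains to insert the four terms of \eqref{pointwise} into \eqref{goal}. For the first, we apply \eqref{L4} to $f_1*f_{3,L_3}$; for the second, \eqref{L4} to $f_1$ and $f_2$; for the third, \eqref{sep}; and for the fourth, \eqref{L4} again. The total is at most a constant times
\[
\sum_{L_3}\Bigl[L_2^{\frac12}L_1^{\frac38}L_3^{-\frac18}+(L_1L_2)^{\frac12}L_3^{-\frac1{24}}+(L_1L_2)^{\frac38}\prod_{j=1}^2\bigl\|\one_{\{|\phi(\xi)|\simeq L_3\}}f_j\bigr\|_{L^2}\Bigr].
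\]
This is $O((L_1L_2)^{1/2})$, by Cauchy--Schwarz in $L_3$ for the last term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LWP}]
By Lemma~\ref{l:linear} and Proposition~\ref{p:bilinear}, if $C$ is large and then $\delta_0$ is small, the map
\[
z\mapsto\chi(t)S(t)f+\chi(t)\int_0^tS(t-t')\cN(z,z)(t')\,dt'
\]
sends the ball $\{\|z\|_X\leq C\delta_0\}$ to itself with Lipschitz constant at most $\frac12$. It is also Lipschitz in $f\in\cH_\rho$. Its iterates starting from $0$ agree with $z_k$ on $[-1,1]$, so all the assertions follow from the contraction mapping theorem.
\end{proof}

\section{Global well-posedness}\label{s:GWP}

Two simple observations will be used repeatedly. The first is that the rescaling
\begin{equation}\label{scaling}
f(t,x)\mapsto\lambda^{-2}f(\lambda^{-3}t,\lambda^{-1}x),\qquad h\mapsto\lambda h,
\end{equation}
preserves \eqref{qr}, \eqref{K}, \eqref{mB}, \eqref{Miura}, and the definitions of $v^\pm$ and $z^\pm$. It multiplies $L^2$ norms by $\lambda^{-3/2}$. If $\lambda\geq1$, it multiplies $H^{-1/2}$ norms by at most $\lambda^{-1}$.

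The second is that the weight $(1+\eta|\xi|)^\alpha$ decreases to $1$ as $\eta\to0$. By dominated convergence, a strict bound on a rough norm thus persists in an equivalent form of any smoother norm that happens to be finite. In particular, since $\Psi f$ does not depend on $\rho$, the solution in Theorem~\ref{t:LWP} lies in $C([-1,1];H^\infty)$ whenever $f\in H^\infty$.

\begin{prop}\label{p:global}
For every $\alpha\geq0$, the system \eqref{z} is globally well-posed on the set $\{f\in H^\alpha:h^{3/2}\|f\|_{L^2}<\delta_0\}$. If one of these solutions satisfies $\|z(t_0)\|_\rho<\delta_0$ for some time $t_0$ and weight $\rho$, then $z(t_0+\cdot)=\Psi(z(t_0))$ on $[-1,1]$.
\end{prop}

\begin{proof}
For two $H^\infty$ solutions $\psi_1,\psi_2$ of \eqref{NLS}, integration by parts gives
\[
\frac d{dt}\|\psi_1-\psi_2\|_{L^2}^2=\Re\frac i2\int_\R(\bar\psi_1+\bar\psi_2)_x(\bar\psi_1-\bar\psi_2)^2\,dx.
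\]
By Gronwall's inequality, such solutions are unique. Taking $\psi_2=0$ shows that they conserve $\|\psi\|_{L^2}^2=2\|z\|_{L^2}^2$.

For the first assertion, we use \eqref{scaling} with $\lambda=h^{-1}$ to reduce to $h=1$, in which case $M\equiv1$. Let $f\in H^\alpha$ with $\|f\|_{L^2}<\delta_0$, and choose $\eta$ so that $\|f\|_\rho<\delta_0$ for $\rho=(1+\eta|\xi|)^\alpha$. By Theorem~\ref{t:LWP}, $\Psi$ is Lipschitz from an $H^\alpha$ neighborhood of $f$ into $C([-1,1];H^\alpha)$. The $L^2$ norm is conserved for smooth data, and so by density for all such $f$. We may therefore iterate $\Psi$ indefinitely in both time directions.

For the second assertion, return to general $h$. We may take $\rho=1$, so that $\cH_\rho=L^2$ with an equivalent norm. The identity holds for smooth data by uniqueness, and both sides depend continuously on $z(0)\in L^2$.
\end{proof}

We now turn to the Miura map. Although the next lemma is known \cite{FG,CL,WZ}, we verify it in our normalization.

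\begin{lem}\label{l:Miura}
If $(a,b)$ is a smooth solution of \eqref{mB}, then \eqref{Miura} defines a solution of \eqref{qr}.
\end{lem}

\begin{proof}
By \eqref{scaling} we may take $h=1$. With $A=1+a$ and $B=b$, the system reads
\[
A_t=F_x,\quad B_t=G_x,\qquad\text{where}\quad F=B_x+AB,\quad G=-A_x+\tfrac12(A^2-B^2).
\]
Put $E=\frac12(A^2+B^2)$ and $P=AB_x-A_xB+A^2B-\frac13B^3$. Differentiating, we find
\begin{align*}
E_t&=AF_x+BG_x=P_x,\\
P_t&=(AG_x-BF_x)_x+2FF_x+2GG_x=(AG_x-BF_x+F^2+G^2)_x.
\end{align*}
The map \eqref{Miura} says that $p:=q+\frac12=2A_x+E$ and $r=2F_x+P$. Hence $p_t=r_x$. Since $F_t=G_{xx}+AG_x+BF_x$ and $2G+p=\frac12(3A^2-B^2)$, we also have
\[
r_t+p_{xxx}=\p_x\Bigl[\tfrac12(3A^2-B^2)_{xx}+3AG_x+BF_x+F^2+G^2\Bigr].
\]
Now
\begin{align*}
\tfrac12(3A^2-B^2)_{xx}+3AG_x+BF_x&=3A_x^2-B_x^2+(3A^2+B^2)A_x-2ABB_x,\\
F^2+G^2&=A_x^2+B_x^2-(A^2-B^2)A_x+2ABB_x+E^2.
\end{align*}
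These add up to $4A_x^2+4A_xE+E^2=p^2$. Therefore $r_t=(p^2-p_{xx})_x=(q-q_{xx}+q^2)_x$.
\end{proof}

Let $K=1+2h\p_x$ and $y=Kz$. In the diagonal variables, \eqref{Miura} becomes $v=y+\cQ(y)$, where
\[
\cQ^\pm(y)=\tfrac{h^2}4(a^2+b^2)\mp\tfrac{h^2}2J^{-1}\Bigl[2ab+3hab_x+ha_xb+h^2b\bigl(a^2-\tfrac13b^2\bigr)\Bigr],
\]
with $a=K^{-1}(y^++y^-)$ and $b=U^{-1}K^{-1}(y^--y^+)$. For $s\geq-\frac12$ and $\eta>0$, we equip $H^s$ with the equivalent norm
\[
\|f\|_{s,\eta}=\bigl\|\la\xi\ra^{-\frac12}(1+\eta|\xi|)^{s+\frac12}\hat f\bigr\|_{L^2},
\]
which decreases to $\|f\|_{H^{-1/2}}$ as $\eta\to0$.

\begin{lem}\label{l:Q}
With $\theta=h^{1/2}(\|y\|_{s,\eta}+\|y'\|_{s,\eta})$, we have
\[
\|\cQ(y)-\cQ(y')\|_{s,\eta}\lesssim(\theta+\theta^2)\|y-y'\|_{s,\eta}.
\]
\end{lem}

\begin{proof}
We start from
\[
\|fg\|_{H^{-1/2}}\lesssim\|f\|_{H^{1/2}}\|g\|_{H^{1/2}}\qquad\text{and}\qquad\|fg\|_{H^{-3/2}}\lesssim\|f\|_{H^{1/2}}\|g\|_{H^{-1/2}}.
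\]
The first follows from $H^{1/2}\subseteq L^4$. The second is dual to the fact that multiplication by an $H^{3/2}$ function is bounded on $H^{1/2}$, as it is on $L^2$ and $H^1$. Applied to $f(hx)$ and $g(hx)$, these estimates become
\begin{align*}
\|J^{-\frac12}(fg)\|_{L^2}&\lesssim h^{-\frac12}\|J^{\frac12}f\|_{L^2}\|J^{\frac12}g\|_{L^2},\\
\|J^{-\frac32}(fg)\|_{L^2}&\lesssim h^{-\frac12}\|J^{\frac12}f\|_{L^2}\|J^{-\frac12}g\|_{L^2}.
\end{align*}
Since $\|f\|_{H^{-1/2}}\leq\|J^{-1/2}f\|_{L^2}\leq h^{-1/2}\|f\|_{H^{-1/2}}$, we obtain the case $s=-\frac12$ of
\begin{equation}\label{products}
\begin{aligned}
\|fg\|_{s,\eta}&\lesssim h^{-\frac32}\|Jf\|_{s,\eta}\|Jg\|_{s,\eta},\\
\|J^{-1}(fg)\|_{s,\eta}&\lesssim h^{-\frac32}\|Jf\|_{s,\eta}\|g\|_{s,\eta}.
\end{aligned}
\end{equation}
The general case follows by applying this one to the functions with Fourier transforms $\rho|\hat f|$ and $\rho|\hat g|$, where $\rho=(1+\eta|\xi|)^{s+1/2}$ is submultiplicative.

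The $\|\cdot\|_{s,\eta}$ norms of $a$, $b$, $Ja$, $Jb$, $ha_x$, and $hb_x$ are all $O(\|y\|_{s,\eta})$. By \eqref{products}, the quadratic terms of $\cQ$ thus come from bilinear maps of norm $O(h^{2-\frac32})$. Using the two estimates in succession, the cubic term comes from a trilinear map of norm $O(h^{4-3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:GWP}]
Let $\delta>0$ be a small absolute constant, and let $v_0\in H^s$ satisfy $h^{1/2}\|v_0\|_{H^{-1/2}}<\delta$. Choose any $\eta$ for which $h^{1/2}\|v_0\|_{s,\eta}<\delta$. By Lemma~\ref{l:Q}, the map $y\mapsto v_0-\cQ(y)$ sends the ball $\{h^{1/2}\|y\|_{s,\eta}\leq2\delta\}$ to itself with Lipschitz constant at most $\frac12$. Its fixed point $y_0$ is a locally Lipschitz function of $v_0\in H^s$ and satisfies
\begin{equation}\label{y0}
v_0=y_0+\cQ(y_0),\qquad\|y_0\|_{s,\eta}\leq2\|v_0\|_{s,\eta}.
\end{equation}
Being the limit of the iterates starting from $0$, it does not depend on $s$ or $\eta$.

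The function $K^{-1}y_0$ lies in $H^{s+1}$, and
\[
h^{\frac32}\|K^{-1}y_0\|_{L^2}\leq h^{\frac32}\|J^{-\frac12}y_0\|_{L^2}\leq h\|y_0\|_{H^{-1/2}}\leq2\delta<\delta_0.
\]
Proposition~\ref{p:global} therefore provides a solution $z\in C(\R;H^{s+1})$ with data $K^{-1}y_0$. Define
\begin{equation}\label{v}
y=Kz\qquad\text{and}\qquad v=y+\cQ(y).
\end{equation}
The map $v_0\mapsto v\in C([-T,T];H^s)$ is a composition of continuous maps. If $v_0\in H^\infty$, then $v\in C(\R;H^\infty)$ solves \eqref{B} by Lemma~\ref{l:Miura}. Finally, solutions of \eqref{B} in $C_tH^1$ are unique by Duhamel's formula and Gronwall's inequality, because $H^1$ is an algebra on which $J^{-1}\p_x$ is bounded.
\end{proof}

\section{The long wave limit}\label{s:limit}

We compare the two equations after removing their linear flows. For a solution $z$ of \eqref{z} and a solution $W$ of \eqref{K}, define the \emph{profiles} $g$ and $G$ by
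\[
g(t)=S(-t)Kz(t),\qquad\widehat{G^\sigma}(t,\xi)=e^{i\sigma t(h^{-2}\xi+\frac12\xi^3)}\widehat{W^\sigma}(t,\xi).
\]
As the transport term in \eqref{K} only translates the solution, $G$ is determined by $W(0)$ independently of $h$.

Fix $t_0\in\R$ and let $I=[t_0-1,t_0+1]$. By \eqref{N}, the equation \eqref{z} is equivalent to $g=g(t_0)+\cB_h(g,g)$, where
\begin{equation}\label{Bh}
\widehat{\cB_h^{\sigma_3}(g,g')}(t,\xi)=\frac{i\xi}{\sqrt{2\pi}}\sum_{\sigma_1,\sigma_2}\int_\R c_h\int_{t_0}^te^{-it'\Omega}\,\widehat{g^{\sigma_1}}(t',\xi_1)\,\widehat{g'^{\sigma_2}}(t',\xi_2)\,dt'\,d\xi_1
\end{equation}
and
\[
c_h=\frac{1+2ih\xi}{(1+2ih\xi_1)(1+2ih\xi_2)}\,c,\qquad|c_h|\leq2.
\]
For smooth solutions, \eqref{K} is likewise equivalent to $G=G(t_0)+\cB_0(G,G)$. Here $\cB_0$ is obtained from \eqref{Bh} by keeping only the term with $\sigma_1=\sigma_2=\sigma_3$ and replacing $c_h$ and $\Omega$ by
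\[
c_0=-\tfrac12\sigma_3\qquad\text{and}\qquad\Omega_0=\tfrac12\sigma_3(\xi_1^3+\xi_2^3+\xi_3^3).
\]

\begin{lem}\label{l:RL}
Suppose that $g^h\to g$ in $C(I;L^2)$ as $h\to0$, and that all these functions have spatial frequencies in $[-N,N]$. Then $\cB_h(g^h,g^h)\to\cB_0(g,g)$ in $C(I;L^2)$, and all these functions have spatial frequencies in $[-2N,2N]$.
\end{lem}

\begin{proof}
The statement about frequencies is clear. On functions with frequencies in $[-N,N]$, Cauchy--Schwarz in $\xi_1$ shows that the bilinear maps $\cB_h$, $0\leq h\leq1$, are uniformly bounded from $C(I;L^2)\times C(I;L^2)$ to $C^1(I;L^2)$. So we may replace $g^h$ by $g$ and, by equicontinuity, fix $t\in I$.

The inner integral in \eqref{Bh} is bounded by $\gamma(\xi_1)\gamma(\xi_2)$, where $\gamma(\xi)=\|\hat g(\cdot,\xi)\|_{L^2(I)}$ belongs to $L^2$. Fix $(\xi_1,\xi_2)$ for which this bound is finite and $\xi_1\xi_2\xi_3\neq0$, and note that
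\begin{equation}\label{Taylor}
\bigl|\phi(\xi)-h^{-2}\xi-\tfrac12\xi^3\bigr|\leq h^2|\xi|^5.
\end{equation}
If the three signs agree, then $\Omega\to\Omega_0$ and, by \eqref{c}, $c_h\to c_0$. If $\sigma_l$ differs from the other two signs, then $h^2\Omega\to\sum_j\sigma_j\xi_j=2\sigma_l\xi_l\neq0$. In that case the inner integral tends to zero by the Riemann--Lebesgue lemma.

By dominated convergence, $c_h$ times the inner integral converges in $L^2([-N,N]^2)$ to the corresponding expression for $\cB_0$. Cauchy--Schwarz in $\xi_1$ completes the proof.
\end{proof}

\begin{prop}\label{p:step}
There is an absolute constant $\delta_1>0$ with the following property. Let $s\geq-\frac12$, let $G\in C(\R;H^s)$ be the profile of a solution of \eqref{K}, and let $g^h$ be the profiles of solutions from Proposition~\ref{p:global}. If
\[
\|G(t_0)\|_{H^{-1/2}}<\delta_1\qquad\text{and}\qquad g^h(t_0)\to G(t_0)\text{ in }H^s,
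\]
then $g^h\to G$ in $C(I;H^s)$.
\end{prop}

\begin{proof}
Let $\alpha\geq-\frac12$ and $\eta>0$. For the weight $\rho=(1+h|\xi|)^{1/2}(1+\eta|\xi|)^{\alpha+1/2}$ we have $\|K^{-1}f\|_\rho\simeq\|f\|_{\alpha,\eta}$, with absolute constants. For a suitable $\delta_1$, Theorem~\ref{t:LWP} can thus be restated as follows. If $\|f\|_{\alpha,\eta}<\delta_1$, then the iterates
\[
g_0^h=0,\qquad g_{k+1}^h=f+\cB_h(g_k^h,g_k^h)
\]
converge on $I$ to a limit $\Gamma_hf$. If also $\|f'\|_{\alpha,\eta}<\delta_1$, then
\begin{equation}\label{uniform}
\sup_I\|\Gamma_hf-g_k^h\|_{\alpha,\eta}\lesssim2^{-k}\qquad\text{and}\qquad\sup_I\|\Gamma_hf-\Gamma_hf'\|_{\alpha,\eta}\lesssim\|f-f'\|_{\alpha,\eta}.
\end{equation}
Let $\Gamma_0f$ denote the profile of the solution of \eqref{K} whose profile at time $t_0$ is $f$.

Suppose first that $\hat f$ has compact support and $\|f\|_{H^{-1/2}}<\delta_1$. Define $g_k^0$ by the same recursion with $\cB_0$. By Lemma~\ref{l:RL} and induction, $g_k^h\to g_k^0$ in $C(I;H^\alpha)$ for every $k$ and $\alpha$. Given $\alpha$, choose $\eta$ so that $\|f\|_{\alpha,\eta}<\delta_1$. Then \eqref{uniform} yields
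\[
\limsup_{h\to0}\sup_I\|\Gamma_hf-g_k^0\|_{\alpha,\eta}\lesssim2^{-k}.
\]
Hence $g_k^0$ (as $k\to\infty$) and $\Gamma_hf$ (as $h\to0$) converge to a common limit in $C(I;H^\alpha)$, for every $\alpha$. This limit is a smooth solution of $g=f+\cB_0(g,g)$, so it equals $\Gamma_0f$ by uniqueness for KdV.

Now choose $\eta$ so that $\|G(t_0)\|_{s,\eta}<\delta_1$, and let $f_N$ be the sharp truncation of $G(t_0)$ to frequencies $[-N,N]$. For small $h$, Proposition~\ref{p:global} shows that $g^h=\Gamma_h(g^h(t_0))$ on $I$. By \eqref{uniform} and the previous paragraph,
\[
\limsup_{h\to0}\sup_I\|g^h-G\|_{s,\eta}\lesssim\|G(t_0)-f_N\|_{s,\eta}+\sup_I\|\Gamma_0f_N-G\|_{s,\eta}.
\]
The right-hand side tends to zero as $N\to\infty$, by continuity of the KdV flow on $H^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
For small $h$ we have $h^{1/2}\|v_0^h\|_{s,1}<\delta$, so $v^h$ is global and $v^h=y^h+\cQ(y^h)$ as in \eqref{v}. By Lemma~\ref{l:Q}, $\cQ$ tends to zero as $h\to0$, uniformly on bounded subsets of $H^s$. Together with \eqref{y0}, this gives $y^h(0)\to W_0$ in $H^s$. Since $W^h$ is bounded in $C([-T,T];H^s)$, it also reduces the theorem to the claim that
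\begin{equation}\label{claim}
\lim_{h\to0}\sup_{|t|\leq T}\|y^h(t)-W^h(t)\|_{H^s}=0.
\end{equation}

The quantity $R=\sup_{|t|\leq T}\|W^h(t)\|_{H^{-1/2}}$ is finite and independent of $h$. For fixed $\lambda\geq1$, the rescaling \eqref{scaling} preserves the solutions of Proposition~\ref{p:global} and the relation $y=Kz$. It turns \eqref{claim} into the same statement with $T$ replaced by $\lambda^3T$, and it divides $R$ by at least $\lambda$. We may therefore assume that $R<\delta_1$.

Let $g^h(t)=S(-t)y^h(t)$, and let $G$ be the profile of $W^h$. Applying Proposition~\ref{p:step} successively at the integers $t_0=0,\pm1,\pm2,\dots$ in $[-T,T]$, we find that $g^h\to G$ in $C([-T,T];H^s)$. Now write
\[
y^h(t)-W^h(t)=S(t)\bigl[g^h(t)-G(t)\bigr]+\bigl[S(t)G(t)-W^h(t)\bigr].
\]
The first term tends to zero because $S(t)$ is unitary. By \eqref{Taylor}, the Fourier transform of the second is bounded by $\min\{2,Th^2|\xi|^5\}|\hat G(t,\xi)|$. As $G([-T,T])$ is compact in $H^s$, this term also tends to zero uniformly in $t$, which proves \eqref{claim}.
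\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For fixed $h$, the map $v\mapsto(q,q_t)=\bigl(v^++v^-,\,h^{-2}\p_xJ(v^--v^+)\bigr)$ is an isomorphism from $H^s\times H^s$ onto $H^s\times\p_xH^{s-1}$. In part (i), the data $(u_0,u_1)$ correspond to
\[
v_0^{h,\pm}=-2u_0\pm4\sqrt3\,h^2J^{-1}\p_x^{-1}u_1.
\]
These converge to $W_0^\pm=-2u_0$ in $H^s$, because $\|h^2J^{-1}f\|_{H^s}\leq h\|f\|_{H^{s-1}}$. In part (ii), we take $v_0^{h,\pm}=W_0^\pm=-4w_0^\pm$.

In both cases Theorem~\ref{t:GWP} provides the global solution for small $h$. Adding the two components in Theorem~\ref{t:conv} gives \eqref{limit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
I.~Bejenaru and T.~Tao.
\newblock Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation.
\newblock {\em J. Funct. Anal.}, 233(1):228--259, 2006.

\bibitem{BS}
J.~L. Bona and R.~Smith.
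\newblock The initial-value problem for the Korteweg--de Vries equation.
\newblock {\em Philos. Trans. Roy. Soc. London Ser. A}, 278:555--601, 1975.

\bibitem{Bourgain}
J.~Bourgain.
\newblock Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV equation.
\newblock {\em Geom. Funct. Anal.}, 3(3):209--262, 1993.

\bibitem{CL}
C.~Charlier and J.~Lenells.
\newblock Miura transformation for the ``good'' Boussinesq equation.
\newblock {\em Stud. Appl. Math.}, 152(1):73--110, 2024.

\bibitem{CS}
M.~Chen and M.~Shan.
\newblock Endpoint well-posedness for the Boussinesq equation.
\newblock \textit{Preprint}, 2026. \texttt{arXiv:2610.34793}.

\bibitem{CCT}
M.~Christ, J.~Colliander, and T.~Tao.
\newblock Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations.
\newblock {\em Amer. J. Math.}, 125(6):1235--1293, 2003.

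\bibitem{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao.
\newblock Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$.
\newblock {\em J. Amer. Math. Soc.}, 16(3):705--749, 2003.

\bibitem{Farah}
L.~G. Farah.
\newblock Local solutions in Sobolev spaces with negative indices for the ``good'' Boussinesq equation.
\newblock {\em Comm. Partial Differential Equations}, 34(1-3):52--73, 2009.

\bibitem{FG}
A.~P. Fordy and J.~Gibbons.
\newblock Factorization of operators. II.
\newblock {\em J. Math. Phys.}, 22(6):1170--1175, 1981.

\bibitem{Gr}
A.~Gr\"unrock.
\newblock On the Cauchy- and periodic boundary value problem for a certain class of derivative nonlinear Schr\"odinger equations.
\newblock \textit{Preprint}, 2000. \texttt{arXiv:math/0006195}.

\bibitem{HG}
B.~Harrop-Griffiths.
\newblock On the long wave limit of the good Boussinesq equation.
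\newblock \textit{Preprint}, 2026. \texttt{arXiv:2610.24831}.

\bibitem{HJ}
Y.~Hong and J.~Jang.
\newblock Long-time validity of the Korteweg--de Vries approximation for the Boussinesq equation.
\newblock \textit{Preprint}, 2026. \texttt{arXiv:2609.30786}.

\bibitem{HY}
Y.~Hong and C.~Yang.
\newblock On the Korteweg--de Vries limit for the Boussinesq equation.
\newblock {\em J. Differential Equations}, 408:94--116, 2024.

\bibitem{KPV91}
C.~E. Kenig, G.~Ponce, and L.~Vega.
\newblock Well-posedness of the initial value problem for the Korteweg--de Vries equation.
\newblock {\em J. Amer. Math. Soc.}, 4(2):323--347, 1991.

\bibitem{KPV96}
C.~E. Kenig, G.~Ponce, and L.~Vega.
\newblock A bilinear estimate with applications to the KdV equation.
\newblock {\em J. Amer. Math. Soc.}, 9(2):573--603, 1996.

\bibitem{Kishimoto}
N.~Kishimoto.
\newblock Sharp local well-posedness for the ``good'' Boussinesq equation.
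\newblock {\em J. Differential Equations}, 254(6):2393--2433, 2013.

\bibitem{Miura}
R.~M. Miura.
\newblock Korteweg--de Vries equation and generalizations. I. A remarkable explicit nonlinear transformation.
\newblock {\em J. Math. Phys.}, 9:1202--1204, 1968.

\bibitem{Schneider}
G.~Schneider.
\newblock The long wave limit for a Boussinesq equation.
\newblock {\em SIAM J. Appl. Math.}, 58(4):1237--1245, 1998.

\bibitem{Schochet}
S.~Schochet.
\newblock Fast singular limits of hyperbolic PDEs.
\newblock {\em J. Differential Equations}, 114(2):476--512, 1994.

\bibitem{Tataru}
D.~Tataru.
\newblock Local and global results for wave maps. I.
\newblock {\em Comm. Partial Differential Equations}, 23(9-10):1781--1793, 1998.

\bibitem{WZ}
D.-S. Wang and X.~Zhu.
\newblock Long-time asymptotics of the good Boussinesq equation with $q_{xx}$-term and its modified version.
\newblock {\em J. Math. Phys.}, 63:123501, 2022.

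\end{thebibliography}

\end{document}
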